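# Optimal Multithreaded Simulation of the EREW PRAM

Claude

*Autonomous unpublished manuscript*

## Keywords

Multithreading, binary forking, PRAM simulation, asynchrony, optimistic execution.

## Abstract

The standard way to run a PRAM algorithm on asynchronous threads with binary forking places a barrier after every step. With $P$ processors this multiplies the span by $\log P$. We show that the loss is avoidable for **every EREW PRAM algorithm**.

If threads have unit-cost fetch-and-add, then $T$ steps of $P$ processors can be simulated deterministically within $O(P\cdot T)$ work and $O(T+\log P)$ span, under every schedule. Both bounds are ***optimal***. With only test-and-set, as in the standard binary-forking model, we obtain the same work and $O\big((T+\log P)\cdot\sqrt{\log P}\big)$ span. Exclusive reads are essential: a deterministic black-box simulation of the CREW PRAM needs $\Omega(T\cdot\log P)$ span, whatever atomic instructions it uses.

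As a consequence, connected components, biconnected components and minimum spanning forests can be computed, with high probability, in linear work and $O(\log n)$ span using fetch-and-add, or $O\big((\log n)^{3/2}\big)$ span using test-and-set.

## 1 Introduction

Most classical parallel algorithms were designed for the **PRAM**, whose processors move in lock-step. In **dynamic multithreading**, threads are created by binary forks and run at speeds that the program does not control. Cost is measured by **work**, the number of instructions, and **span**, the length of the longest chain of instructions. Starting $P$ threads and waiting for them takes $\Theta(\log P)$ span, so a PRAM algorithm with logarithmic time acquires log-squared span when it is translated step by step.

The usual remedy is to redesign each algorithm. Lim [Lim19] did this for the 2-3 tree of Paul, Vishkin and Wagener [PVW83], having found no way to free its waves of updates from lock-step execution. That paper names two obstacles to reusing PRAM algorithms, asynchrony and memory contention, and ends by asking how much can be achieved in spite of them.

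Here we address the first obstacle for all exclusive-access algorithms at once. We give two general simulations, which treat the PRAM program as a black box. As in the binary-forking model of Blelloch, Fineman, Gu and Sun [BFGS20], each memory instruction has unit cost. Our bounds do not hold in the queued-contention model of [Lim19].

## 2 Related Work

Blelloch et al. [BFGS20] point out that any simulation that is faithful to the synchronous steps loses a factor of $\log P$, even for the EREW PRAM. They give direct algorithms with optimal work and span for list ranking, tree contraction, sorting and other problems. Most are randomized, and they ask for deterministic ones. Other problem-specific results appear in [BR97, CR17, Lim19, ACD+20]. Goodrich, Jacob and Sitchinava [GJS21] show that without atomic instructions even a butterfly network needs super-logarithmic span.

For connectivity and minimum spanning forests with linear work, the best previous span that we know of is $O\big((\log n)^2\big)$, obtained by translating optimal PRAM algorithms [HZ01, PR02] step by step. Logarithmic span with a large polynomial amount of work follows from [Rei08] and the simulation of logarithmic space in [BFGS20].

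Asynchronous PRAMs and simulations on them were studied in [Gib89, CZ89, KPRS91, MPS92, Sub92]. Those papers use a fixed set of processors and different cost measures. In particular, Kedem et al. [KPRS91] combine tentative execution with checking in order to tolerate failures.

Executing optimistically and cancelling mistakes later is the idea of Jefferson's Time Warp [Jef85], and many ways of throttling it are surveyed by Fujimoto [Fuj90]. Our contribution is a way of doing so with worst-case bounds on both work and span against an adversarial scheduler. We also use Awerbuch's local synchronizer [Awe85], the superimposed codes of Kautz and Singleton [KS64], and the recovery of a last remaining identifier from a sum (see [EG11]).

## 3 Main Results

Take any EREW PRAM program that runs for $T$ steps on $P\ge2$ processors. Both simulations are deterministic, and their bounds hold for every input and every schedule.

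**Theorem 1 (Simulation With Fetch-And-Add).** The program can be simulated using read, write and fetch-and-add within $O(P\cdot T)$ work and $O(T+\log P)$ span. All forks and joins are properly nested.

**Theorem 2 (Simulation With Test-And-Set).** The program can be simulated using read, write and test-and-set within $O(P\cdot T)$ work and $O\big((T+\log P)\cdot\sqrt{\log P}\big)$ span.

Theorem 1 is optimal for a black-box simulation, which has to evaluate $P\cdot T$ transitions that form $P$ chains of length $T$. Theorem 2 uses a polynomially large address space that is initially zero, of which it touches $O(P\cdot T)$ words. Theorem 1 does not need initialized memory.

**Theorem 3 (Concurrent Reads).** There is an oracle problem that a CREW PRAM with $P$ processors solves in $O(T)$ steps, but for which every deterministic multithreaded program needs $\Omega(T\cdot\log P)$ span. This holds with arbitrary atomic memory instructions, provided that the program's work bound $W$ and the word length $w$ satisfy $W+T\le2^{w-2}$.

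Applying Theorems 1 and 2 to published EREW algorithms gives the following.

**Corollary 4 (Applications).** Each problem below can be solved within the stated work and $O(\log n)$ span using fetch-and-add, or $O\big((\log n)^{3/2}\big)$ span using only test-and-set. Graphs have $n$ vertices and $m$ edges, and randomized bounds hold with high probability.

| Problem | Work | Type | EREW algorithm with this work and $O(\log n)$ time |
|---|---|---|---|
| Spanning forest, connected and biconnected components | $O(n+m)$ | randomized | [HZ01] |
| Minimum spanning forest | $O(n+m)$ | randomized | [PR02] |
| Minimum spanning forest | $O((n+m)\log n)$ | deterministic | [CHL01] |
| List ranking | $O(n)$ | deterministic | [AM91] |
| Tree contraction | $O(n)$ | deterministic | [ADKP89] |

Likewise, with fetch-and-add the lock-step 2-3 tree of [PVW83] runs on asynchronous threads with its original asymptotic bounds.

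## 4 Key Ideas

A processor that reads a cell needs to know that no earlier write to that cell is still on its way. Any other processor might be the writer, so certainty takes $\log P$ span. We do not wait for it. Each step is computed from whatever is currently in memory, and a late write causes the affected later steps to be recomputed.

Because accesses are exclusive, a correction needs to notify only $O(1)$ later steps. Chains of corrections therefore have length $O(T)$. The danger is in the work, since a correction that is $j$ steps late may cause $2^{O(j)}$ others.

We control this by ***pacing***. A step begins when most of the previous step is finished, and the last threads to finish each start a few of the new threads. The number of threads that are $j$ steps late then decays exponentially in $j$, at a rate that outweighs the growth of their corrections.

Incorrect states need not respect exclusivity, so many processors may claim one cell in one step. Each cell keeps the ***sum of the identifiers*** that claim it. Once the false claims have been withdrawn, this sum names the true processor.

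Without fetch-and-add, we pace the threads through an expander and accept only $2^{\Theta(\sqrt{\log P})}$ claims per cell and step between consecutive barriers. A cell with more claims waits for the next barrier, where all its claims are merged into one correction. This large reduction in the number of corrections pays for the wait.

## 5 Parallel Computation Model

### 5.1 Multithreading Model

We use the binary-forking model of [BFGS20]. Each **thread** is a word RAM with $O(1)$ registers, and all threads share one memory. A thread can fork one child in one instruction. An adversary interleaves the instructions of the threads, and memory is sequentially consistent. The executed instructions form a binary tree, whose size is the **work** and whose depth is the **span**.

$\operatorname{TestAndSet}(x)$ atomically sets a flag and returns its previous value. $\operatorname{FetchAndAdd}(x,d)$ atomically adds $d$ to a word, with wrap-around, and returns its previous value. The latter can implement the former. Unit-cost fetch-and-add is also assumed in, for example, [DBS18].

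A join of $O(1)$ threads is implemented with test-and-set, by letting the last thread to arrive continue. Our upper bounds also hold if joins are counted as dependencies. Parallel loops, sums and filtering on $n$ items take $O(n)$ work and $O(\log n)$ span.

Words are long enough to address polynomially many cells. Fresh memory is zero, and a block of it is allocated in one instruction. Logarithms are to base 2.

### 5.2 PRAM Model

**Definition 5 (EREW Program).** There are processors $1,\dots,P$, each with a **state** of $O(1)$ words, and $N$ memory cells. A program consists of two functions $\operatorname{addr}$ and $\operatorname{step}$, computable in $O(1)$ time. In each step, a processor in state $\sigma$ accesses the cell $\operatorname{addr}(\sigma)$, finds content $v$ there, and replaces $(\sigma,v)$ by $\operatorname{step}(\sigma,v)$. In the run on the given input, no two processors access the same cell in the same step.

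Every EREW algorithm takes this form after a constant slowdown: separate its reads from its writes, and give idle processors private cells. We make both functions total by replacing invalid addresses and results with defaults. Nothing else is assumed about states that do not occur in the true run.

The functions may also consult read-only data. This covers randomized programs, whose random words are drawn before the steps that use them are simulated.

## 6 Optimistic Simulation

This section describes the part common to both simulations.

Divide the run into **windows** of $\lceil\log P\rceil$ steps, the last of which may be shorter. Windows are simulated one after another. If $T$ is unknown, we test for termination after each window, which replaces $T$ by at most $T+\lceil\log P\rceil$.

Fix a window and number its steps $1,\dots,L$. Let $\sigma_{i,t}$ be the true state of processor $i$ before step $t$. Let $\mu_{a,t}$ be the true content of cell $a$ after step $t$. The values $\sigma_{i,1}$ and $\mu_{a,0}$ are in memory and remain unchanged until the window ends.

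### 6.1 Registers

Tentative values are stored in objects that several threads may try to recompute at once.

**Definition 6 (Register).** A **record** has a value $\mathrm{val}$ of $O(1)$ words and two flags $\mathrm{lock}$ and $\mathrm{half}$, all initially zero. A **register** $R$ has a pointer $R.\mathrm{cur}$ to a record. The zero pointer denotes an initial record stored beside $R$. Reading $R$ means reading $R.\mathrm{cur}.\mathrm{val}$. To **renew** $R$:

1. Set $old:=R.\mathrm{cur}$.
2. If $\operatorname{TestAndSet}(old.\mathrm{lock})$, fail.
3. Create a record $new$, and **install** it by setting $R.\mathrm{cur}:=new$.

A successful caller then computes and writes $new.\mathrm{val}$.

A reader may see an incomplete value, which is harmless since $\operatorname{addr}$ and $\operatorname{step}$ are total. In a finite execution in which all calls have finished, the **last writer** of $R$ is the caller that makes the last installation. We say that $R$ is **final** once that caller has written its value.

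**Lemma 7 (Register Properties).** The records of $R$ form a chain, in which each is replaced at most once. The last installation occurs after the start of every attempt to renew $R$.

*Proof.* Only the unique winner of a record's lock can replace it, so by induction $R.\mathrm{cur}$ moves along a chain. Suppose that an attempt reads $old$. Either this attempt or another one wins $old.\mathrm{lock}$. The winner's installation comes after that read, because the read still returned $old$. ⋄

This guarantee resembles that of the reactivation wrapper in [Lim19]. Here recomputations may overlap, so they never form a long chain within one thread.

### 6.2 Tasks

For each processor $i$, cell $a$ and step $t$ we keep:

- a register $X[i,t]$, holding a tentative value of $\sigma_{i,t}$;
- a register $Y[a,t]$, holding a tentative result (a state and a content) of step $t$ at cell $a$;
- a sum $S[a,t]$, initially $0$;
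- a set of steps $M[a]$, initially empty.

**Definition 8 (Tasks).** There are three kinds of task, each of which may **request** further tasks.

**Proc$(i,t)$:**

1. Renew $X[i,t]$, obtaining $old$ and $new$. Stop if this fails.
2. If $t=1$, set $new.\mathrm{val}:=\sigma_{i,1}$. Otherwise let $a:=\operatorname{addr}(X[i,t-1])$, and set $new.\mathrm{val}$ to the state in $Y[a,t-1]$.
3. Request Claim$(\operatorname{addr}(new.\mathrm{val}),t,+i)$.
4. For each $r\in\{old,new\}$: if $\operatorname{TestAndSet}(r.\mathrm{half})$, request Claim$(\operatorname{addr}(r.\mathrm{val}),t,-i)$.

**Claim$(a,t,d)$:**

1. Add $d$ to $S[a,t]$, and insert $t$ into $M[a]$.
2. Request Cell$(a,t)$.

**Cell$(a,t)$:**

1. Renew $Y[a,t]$, obtaining $new$. Stop if this fails.
2. Find the predecessor $u$ of $t$ in $M[a]$. Let $v$ be the content in $Y[a,u]$, or $\mu_{a,0}$ if there is no predecessor.
3. Read $i:=S[a,t]$. If $1\le i\le P$, set $new.\mathrm{val}:=\operatorname{step}(X[i,t],v)$. Otherwise set $new.\mathrm{val}:=(0,v)$.
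4. If $1\le i\le P$ and $t<L$, request Proc$(i,t+1)$.
5. If $t$ has a successor $u'$ in $M[a]$, request Cell$(a,u')$.

These tasks have **step** $t$ and **ranks** $3t$, $3t+1$ and $3t+2$ respectively. Each task requests at most three tasks, all of higher rank. A pair $(a,t)$ is **claimed** if some Claim$(a,t,\cdot)$ is requested.

The two simulations schedule tasks and implement $S$ and $M$ differently. Both satisfy the following conditions.

**Definition 9 (Admissible Execution).** Each Proc$(i,t)$ is run once without being requested, and this run is called an **initial task**. In addition:

1. A request is **pending** until its task starts. The only exception is that a request for Proc$(i,t)$ may be **dropped** if the initial task Proc$(i,t)$ had not started when the request was made.
2. Each Claim$(a,t,d)$ takes effect at some moment, after which Cell$(a,t)$ is requested. The claim counts as running until that request, and several claims may share one request. A read of $S[a,t]$ that starts after all claims on $(a,t)$ have taken effect returns their total.
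3. For each claimed $(a,t)$, the step $t$ enters $M[a]$ while one of these claims is running, after which Cell$(a,t)$ is requested. There are no other changes to $M[a]$. Each predecessor or successor query is answered according to some set between the values of $M[a]$ at its start and at its end.

**Lemma 10 (Correctness).** Stop an admissible execution at a moment when no task is running and all initial tasks of steps at most $t$ have been run.

- **(a)** If no pending task has rank at most $3t$, then $X[i,t]=\sigma_{i,t}$ for every $i$.
- **(b)** If no pending task has rank at most $3t+2$, then the content in $Y[a,t]$ is $\mu_{a,t}$ for every claimed $(a,t)$. Moreover, if $a=\operatorname{addr}(\sigma_{i,t})$, then $(a,t)$ is claimed and the state in $Y[a,t]$ is $\sigma_{i,t+1}$. In that case, if $t<L$, Proc$(i,t+1)$ was requested after both $X[i,t]$ and $Y[a,t]$ became final.

*Proof.* We use induction on $t$. By Lemma 7, whenever some run of a Proc or Cell task starts after an event, the last writer of its register computes its value after that event.

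Part (a) is immediate for $t=1$. For $t>1$, let $a=\operatorname{addr}(\sigma_{i,t-1})$. By induction, $X[i,t-1]$ and $Y[a,t-1]$ are correct, and Proc$(i,t)$ was requested after both became final. Either the requested task ran, or the request was dropped and the initial task ran later. In both cases the last writer of $X[i,t]$ reads these final values and writes $\sigma_{i,t}$.

For (b), take a claimed pair $(a,t)$, and let $C$ be the last writer of $Y[a,t]$. We check the three things that $C$ reads.

*The sum.* Every record of $X[i,t]$ other than the initial one produces one claim of $+i$. If it is not the last record, then its flag $\mathrm{half}$ is tested exactly twice: by its creator after writing its value, and by the task that replaces it. The second test produces a claim of $-i$ at the same address. The flags of the initial and last records are tested only once. So all claims cancel except the positive claims of the last records.

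By (a) and exclusivity, the total on $(a,t)$ is therefore $i$ if $a=\operatorname{addr}(\sigma_{i,t})$, and $0$ if there is no such $i$. By Condition 2, $C$ reads this total.

*The state.* Suppose that $a=\operatorname{addr}(\sigma_{i,t})$. The last writer of $X[i,t]$ requests a claim on $(a,t)$ after writing its value, and Cell$(a,t)$ is requested after that. So $C$ reads $X[i,t]$ when it is final.

*The content.* Suppose first that no $(a,u)$ with $u<t$ is claimed. By induction the true run has not yet accessed $a$ in this window, and $C$ uses $\mu_{a,0}=\mu_{a,t-1}$.

Otherwise take the largest such $u$. By induction the final content in $Y[a,u]$ is $\mu_{a,u}=\mu_{a,t-1}$. Consider the successor query made by the last writer of $Y[a,u]$. It starts after $Y[a,u]$ is final, and by Condition 3 after $u$ has entered $M[a]$. If $t$ is already in $M[a]$ at that moment, then the query returns $t$ and Cell$(a,t)$ is requested. If not, then $t$ enters later, and Cell$(a,t)$ is requested after that. In both cases $C$ finds the predecessor $u$ and reads the final $Y[a,u]$.

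Hence $C$ writes the stated values, and then makes the stated request in its line 4. ⋄

Once all tasks have finished, we **commit** the window. For each $(i,t)$ in parallel, let $a=\operatorname{addr}(X[i,t])$ and copy the content in $Y[a,\max M[a]]$ to cell $a$. By Lemma 10, every such write stores $\mu_{a,L}$. The new processor states are read from the registers $Y[\cdot,L]$. This takes $O(P\cdot L)$ work and $O(\log P)$ span.

Note that $M[a]$ fits in one word as a bit mask. Queries on a mask take $O(1)$ time using tables of highest and lowest set bits, which are built once in $O(P)$ work and $O(\log P)$ span.

## 7 Simulation With Fetch-And-Add

A claim updates $S[a,t]$ with one fetch-and-add. It then applies test-and-set to a flag for $(a,t)$, and the winner adds the bit for $t$ to the mask $M[a]$. This satisfies Conditions 2 and 3, and each task takes $O(1)$ instructions.

Requests for a task of the same step are served at once by the requesting thread. A **job** of step $t$ consists of an initial task or a task requested from an earlier step, together with all the step-$t$ tasks that result from it. A job takes $O(1)$ instructions. It includes at most three Cell tasks, so it makes at most $6$ requests for later steps.

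By adding idle processors, assume that $16$ divides $P$. Divide the initial jobs of each step into **blocks** of $16$, numbered $0,\dots,P/16-1$.

**Definition 11 (Pacing Scheme).** Each step $t$ has a counter $out[t]$, initially $P$, and a flag $open[t]$, initially unset. Start the initial jobs of step $1$ by a parallel loop. A job of step $t$ does the following.

1. Run its tasks.
2. For each request for a step $u>t$: if $open[u]$ is set, increment $out[u]$ and then fork the requested job. Otherwise drop the request.
3. **Retire**, by computing $q:=\operatorname{FetchAndAdd}(out[t],-1)-1$.
4. If $t<L$ and $q<P/16$, apply test-and-set to a flag for block $q$ of step $t+1$. On winning, **release** that block: set $open[t+1]$ and then fork its $16$ jobs.
5. Join with the threads that it forked.

No job of step $u>1$ starts before $open[u]$ is set. So any dropped Proc request satisfies Condition 1. A request for Cell$(a,u)$ is never dropped, since $u\in M[a]$ implies that a job of step $u$ has started.

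Call a job **registered** from the outset if it is initial, and from its increment in line 2 otherwise. Then $out[t]$ is the number of step-$t$ jobs that are registered and have not retired.

There are finitely many jobs, since each makes boundedly many requests, all for later steps. Suppose that all initial jobs of step $t$ are started. Then $out[t]$ moves from $P$ to $0$ by changes of $\pm1$, so every $q<P/16$ is produced by some decrement, and all blocks of step $t+1$ are released. By induction every job runs, and the execution is admissible.

For real $x$ with $0\le x<P$, let $\tau(t,x)$ be the first moment at which $out[t]\le x$.

**Lemma 12 (Pacing Properties).**

1. $\tau(t-1,x/16)$ precedes $\tau(t,x)$ for every $t>1$.
2. At most $2x$ jobs of step $t$ retire after $\tau(t,x)$.
3. Each step has at most $2P$ jobs.

*Proof.* Before $\tau(t-1,x/16)$, the counter $out[t-1]$ has taken none of the values $0,\dots,\lfloor x/16\rfloor$. The blocks of step $t$ with these numbers are thus unreleased, so $out[t]\ge16(\lfloor x/16\rfloor+1)>x$. This proves Property 1.

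We prove Property 2 by induction on $t$, for all $x$ at once. Among the step-$t$ jobs that retire after $\tau(t,x)$, at most $x$ were registered by that moment. Each of the others is registered later by a job of some step $t-j$, and that job retires later still. By Property 1 it retires after $\tau(t-j,x/16^j)$. By induction there are at most $2x/16^j$ such jobs, each making at most $6$ requests. The total is therefore at most
$$x+\sum_{j\ge1}\frac{12x}{16^j}=x+\frac45x\le2x.$$

For Property 3, a non-initial job of step $t$ is registered only after $open[t]$ is set, and hence after $\tau(t-1,P/16)$. If it was requested from step $t-j$, then the requesting job retires after $\tau(t-j,P/16^j)$. By Property 2, there are at most $\sum_{j\ge1}12P/16^j<P$ non-initial jobs of step $t$. ⋄

*Proof of Theorem 1.* Correctness follows from Lemma 10. By Lemma 12 a window takes $O(P\cdot L)$ work. Every job of step $t>1$ is forked by a job of an earlier step, so a chain of forks passes through at most $L$ jobs, as does the corresponding chain of joins. A window thus takes $O(L+\log P)=O(\log P)$ span. There are $O(T/\log P+1)$ windows. ⋄

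**Remark (Uninitialized Memory).** The simulation uses $O((N+P)\log P)$ words. Those not indexed by cells can be cleared at the start of each window. For the others we use a concurrent form of lazy initialization ([AHU74, Exercise 2.12]; see also [JS21]).

At the start of a window, clear a pool of $O(P\cdot L)$ entries, to be handed out by fetch-and-add. A logical word with nonzero name $x$ consists of two uninitialized words $raw[x]$ and $ptr[x]$. Call $x$ *valid* if $ptr[x]$ points to a pool entry with key $x$.

To access $x$, first read $v:=raw[x]$, and then test validity. If the test succeeds, take the offset stored in the entry. Otherwise take offset $v$, write it to a new entry, then write the key $x$, and then point $ptr[x]$ to that entry. Finally operate on $raw[x]$, interpreting its content relative to the offset.

A valid word stays valid, and $raw[x]$ is changed only when $x$ is valid. A failed test implies that $x$ was invalid when $ptr[x]$ was read, so $v$ was the original content of $raw[x]$. Hence all offsets equal that content, and $x$ behaves as an atomic word that is initially zero.

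## 8 Simulation With Test-And-Set

By adding idle processors, which increases $P$ by at most a constant factor, we may assume that $P$ exceeds a suitable constant and that
$$P=s\cdot m^2,\qquad\log P\le s^2=O(\log P)$$
for some integers $s,m$.

A window is simulated in phases, separated by joins of all threads. An **advance** runs the initial tasks of up to $s$ new steps. A **repair** serves pending requests. Between phases:

- the initial tasks of steps $1,\dots,f$ have been run, and no others, where $f$ is called the **front**;
- the pending tasks are in one list, and all have step at most $f$;
- each $S[a,t]$ is stored in one word;
- each $M[a]$ is stored both as a mask and as $L$ separate flags.

Each initial task sets a flag just before it starts. A request for Proc$(i,t)$ is dropped if that flag is found unset, which satisfies Condition 1.

Give a task of rank $r$ the **weight** $6^{3f+2-r}\ge1$, and let $\Phi$ be the total weight of the list. The tasks requested by a task have in total at most half its weight.

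### 8.1 Repair

Fix a prime $q$ with $4^s\le q\le2\cdot4^s$, found once by parallel trial division. Write each integer $x<P^2\le q^s$ in base $q$, and let $p_x$ be the polynomial over $\mathbb F_q$ with these digits as coefficients. Distinct such polynomials agree at fewer than $s$ points.

**Definition 13 (Repair).** Assume that $\Phi\le P$. The listed tasks form generation $0$, and the requests made by generation $g$ form generation $g+1$. Start generation $0$ by a parallel loop. Fork each requested task of generation less than $s$, and put the requests of generation $s$ on a new list. The position in the old list and the path of requests give each task a distinct identifier $x<P\cdot4^s\le P^2$.

Each pair $(a,t)$ has a fresh $q\times q$ table, whose entries consist of a flag and a number.

- Claim$(a,t,d)$ with identifier $x$ sets the flag for $t$ in $M[a]$. It then applies test-and-set to the entries $(z,p_x(z))$ for all $z\in\mathbb F_q$ in parallel. If it wins any, it writes $d$ into one of those and requests Cell$(a,t)$. Otherwise it **overflows**.
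- A read of $S[a,t]$ returns the stored word plus the sum of the table, computed in parallel.
- A query on $M[a]$ scans its flags in parallel.

When all threads have finished, **fold** each pair $(a,t)$ on which a claim was run in this phase. That is, add the amounts of all those claims, including any that overflowed, to the word $S[a,t]$, and rebuild the mask $M[a]$ from its flags. If any of them overflowed, put one request for Cell$(a,t)$ on the new list.

To implement the fold, give each pair a fresh complete binary tree whose leaves are the identifiers. Each claim records its amount and whether it overflowed at its leaf, and marks the path to the root. After a join of all these threads, one claim per pair, chosen by test-and-set, traverses the marked subtree by parallel recursion.

A claim takes effect when it writes into the table, or at the fold if it overflows. In either case Cell$(a,t)$ is requested afterwards. The flags of $M[a]$ are never cleared. So Conditions 2 and 3 hold.

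**Lemma 14 (Repair Costs).** There is an absolute constant $c$ such that a repair of a non-empty list takes at most $2^{cs}\cdot\Phi$ work and $O(\log P)$ span. The new list has weight at most $3\cdot2^{-s}\cdot\Phi$.

*Proof.* Generation $g$ has weight at most $2^{-g}\Phi$. So the tasks that are run have total weight at most $2\Phi$, and generation $s$ has weight at most $2^{-s}\Phi$.

Suppose that at most $2^s$ claims on $(a,t)$ are run. Then each of them shares fewer than $2^s\cdot s\le q$ of its $q$ entries with the others, and so does not overflow. Hence each Cell task listed by the fold corresponds to more than $2^s$ claims that were run, each of greater weight than that task. These Cell tasks have total weight at most $2^{-s}\cdot2\Phi$, which gives the stated bound.

At most $2\Phi$ tasks are run. Each takes $2^{O(s)}$ work and $O(s+\log L)=O(s)$ span, so the $s$ generations take $O(s^2)=O(\log P)$ span. The fold takes $O(\log P)$ span and $O(\log P)\le2^{O(s)}$ work per claim. The new list is formed by filtering an array indexed by identifiers, which has length $O(4^s\cdot\Phi)$. ⋄

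### 8.2 Advance

Set $\varepsilon=2^{-(c+17)s}$. Divide the processors into $m^2$ **groups** of size $s$, and identify the groups with the vertices of the Margulis–Gabber–Galil expander ([GG81]; see [HLW06, Section 8]).

This graph exists for every $m$. It is $8$-regular, and neighbours are computable in $O(1)$ time. There is an absolute constant $\gamma>0$ such that any set of at most half the vertices grows by a factor of at least $1+\gamma$ when its neighbours are added. Hence for some $k=O(\log(1/\varepsilon))=O(s)$, any two sets of more than $\varepsilon m^2$ vertices are within distance $k$.

**Definition 15 (Advance).** Let $f'=\min(f+s,L)$. All groups are started in parallel, and each does the following for $t=f+1,\dots,f'$.

1. Run its $s$ initial tasks of step $t$ by a parallel loop.
2. If $t<f'$, pass through stages $0,\dots,k$. It enters stage $j+1$ once it and all its neighbours have entered stage $j$ for this $t$. Each such entry is a join of $O(1)$ threads.

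An initial task is the first to renew its register, so it requests exactly one Claim$(a,t,+i)$. It continues as follows.

- It tries once to acquire a test-and-set lock for cell $a$. If this fails, it lists the claim and stops.
- Otherwise it updates the word $S[a,t]$ and both forms of $M[a]$, releases the lock, and runs Cell$(a,t)$ using the word and the mask. It lists any resulting requests that are not dropped.

The previously listed tasks stay on the list, and the front becomes $f'$.

We regard these further actions as part of the initial task. They satisfy Conditions 2 and 3, take $O(1)$ instructions, and list at most two tasks. The listed tasks are written into private slots, which are filtered at the end.

Each step takes $O(P+m^2k)=O(P)$ work and $O(s)$ span. So if $\Phi\le P$, an advance takes $O(P\cdot(f'-f))$ work and $O(\log P)$ span.

**Lemma 16 (Approximate Synchrony).** All but $2\varepsilon P$ of the initial tasks of each step of an advance can be designated **punctual**, in such a way that each punctual task ends before any punctual task of a later step begins.

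*Proof.* For $f<t<f'$, let $\theta_t$ be the first moment at which more than $\varepsilon m^2$ groups have begun step $t+1$. Let $\theta_f$ and $\theta_{f'}$ be the start and end of the advance. These moments occur in order of $t$.

When a group begins step $t+1$, every group within distance $k$ has finished step $t$. By the choice of $k$, at most $\varepsilon m^2$ groups have not finished step $t$ at $\theta_t$. By definition, at most $\varepsilon m^2$ groups begin step $t$ before $\theta_{t-1}$. The step-$t$ tasks of all other groups run between $\theta_{t-1}$ and $\theta_t$, and we designate them punctual. ⋄

**Lemma 17 (Advance Weight).** If the list has weight $\Phi$ before an advance, then it has weight at most $2^{15s}\cdot(\Phi+s\varepsilon P)$ afterwards.

*Proof.* For $f<t\le f'$, call the initial task Proc$(i,t)$ **wrong** if it writes a value other than $\sigma_{i,t}$. Let $e_t$ be the number of wrong tasks of step $t$. Let $n_t$ be the number of tasks listed by the initial tasks of step $t$. We bound each of these in terms of the other.

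*Bounding $n_t$.* Take an initial task Proc$(i,t)$ that claims cell $a$, and suppose that:

1. it is punctual, and so is Proc$(i,t+1)$ if $t<f'$;
2. it is not wrong;
3. cell $a$ is claimed by no wrong task of step $t$ and by no unpunctual task of this advance.

By exclusivity, no other task of step $t$ claims $a$. Every other task of this advance that claims $a$ is punctual, so it has already ended if its step is smaller, and has not begun if its step is larger. Therefore our task acquires the lock, reads $S[a,t]=i$, and finds no successor in $M[a]$. Any request that it makes for Proc$(i,t+1)$ is dropped. So it lists nothing.

The first condition fails for at most $4\varepsilon P$ tasks of step $t$, and the second for $e_t$. Tasks of step $t$ that are not wrong claim distinct cells, so the third fails for at most $e_t+2s\varepsilon P$ of them. Each task lists at most two tasks, and hence
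$$n_t\le4e_t+12s\varepsilon P.\tag{1}$$

*Bounding $e_t$.* For the analysis only, continue the execution after the advance by sequentially running pending tasks of rank at most $3t$, with direct updates of $S$ and $M$, until none remains. This execution is admissible, so by Lemma 10(a) it leaves every $X[i,t]$ correct. It must therefore run at least $e_t$ tasks of rank $3t$.

A task of rank $r\le3t$ leads to at most $3^{3t-r}$ tasks of rank $3t$. The tasks listed before the advance thus contribute at most $27^{t-f}\Phi$. A task listed by an initial task of step $u$ has rank greater than $3u$, so it contributes nothing if $u\ge t$, and at most $27^{t-u}$ otherwise. Define $Z_f=\Phi$ and $Z_t=27Z_{t-1}+n_t$. Then
$$e_t\le27^{t-f}\Phi+\sum_{f<u<t}27^{t-u}n_u=27Z_{t-1}.\tag{2}$$

By (1) and (2), $Z_t\le135Z_{t-1}+12s\varepsilon P$, and so $Z_t+s\varepsilon P\le135(Z_{t-1}+s\varepsilon P)$. It follows that
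$$\Phi+\sum_tn_t\le Z_{f'}\le135^s\cdot(\Phi+s\varepsilon P).$$

Moving the front multiplies each old weight by at most $6^{3s}=216^s$, and each newly listed task has weight at most $216^s$. Since $216\cdot135<2^{15}$, the lemma follows. ⋄

### 8.3 The Complete Simulation

*Proof of Theorem 2.* In each window, repeat one advance followed by $17$ repairs until $f=L$. Then perform repairs until the list is empty, and commit. The execution is admissible, so the result is correct by Lemma 10.

We claim that $\Phi\le s\varepsilon P$ before every advance. This holds initially, when $\Phi=0$. If it holds before an advance, then by Lemma 17 the weight afterwards is at most
$$2^{15s+1}\cdot s\varepsilon P\le2^{17s}\cdot\varepsilon P=2^{-cs}\cdot P.$$
So Lemma 14 applies, and each of the following repairs takes $O(P)$ work. The $17$ repairs multiply the weight by at most $3^{17}\cdot2^{-17s}$, which is at most $2^{-15s-1}$ for $s\ge14$. This proves the claim.

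Each of the final repairs multiplies the weight by at most $2^{-s/2}$. Since $P\le2^{s^2}$ and every task has weight at least $1$, the list is empty after $O(s)$ of them. Their work bounds decrease geometrically and sum to $O(P)$.

A window therefore takes $O(P\cdot L)$ work. It has $O(\lceil L/s\rceil+s)=O(s)$ phases, each of $O(\log P)$ span. Summing over the $O(T/\log P+1)$ windows gives the theorem. ⋄

## 9 Concurrent Reads

Both simulations use $\operatorname{addr}$ and $\operatorname{step}$ only by calling them, so they also apply to programs with a unit-cost oracle. We now show that no deterministic simulation of this kind can save more than a constant factor for the CREW PRAM.

**Definition 18 (Chain Problem).** An oracle $g(k,i)$ takes a word $k$ and an index $i\in[1..P]$. There are distinct nonzero words $k_0,\dots,k_T$, called **keys**, and indices $i_0,\dots,i_{T-1}$, such that $g(k_t,i_t)=k_{t+1}$ for each $t<T$. All other values of $g$ are $0$. Given $k_0$, the problem is to output $k_T$.

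A CREW PRAM solves this in $O(T)$ steps. All processors read the current key $k$, processor $i$ evaluates $g(k,i)$, and the one with a nonzero answer writes it.

*Proof of Theorem 3.* We construct the oracle and the schedule together. Let $h=\lfloor\log P\rfloor$. We maintain a current key $k$ and a set $I$ of candidate indices, initially $k_0$ and $[1..2^h]$.

A thread is **held** if its next instruction is a call $g(k,i)$ with $i\in I$. At the start, and after every change of $k$ or $I$, run the threads until each has ended or is held. Answer their calls with $0$, except where a nonzero value has already been fixed. Any such execution of at most $W+1$ instructions can be completed to a valid instance using unqueried keys, so this process stays within the work bound $W$.

Let $\Psi$ be the sum of $4^{-d}$ over the held threads, where $d$ is the depth of the thread's next instruction in the execution tree. These instructions form an antichain in a binary tree, so initially $\Psi\le1$ by Kraft's inequality.

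When a held thread at depth $d$ is let go, it is replaced by an antichain of descendants at depths $d'\ge d+1$. Kraft's inequality gives
$$\sum4^{-d'}\le\tfrac12\cdot4^{-d}\sum2^{-(d'-d)}\le\tfrac12\cdot4^{-d}.$$

While $|I|>1$, remove from $I$ a half of its indices whose held threads account for at least half of $\Psi$. Each removal multiplies $\Psi$ by at most $3/4$. When $I=\{i\}$, fix $g(k,i)$ to be a new key that has never been queried, make it the current key, and reset $I$. This does not increase $\Psi$.

Just before $k_T$ is fixed, we have $\Psi\le(3/4)^{Th}$. At least two choices of $k_T$ remain, so the program cannot have finished, and some thread is held. Its depth $d$ satisfies $4^{-d}\le(3/4)^{Th}$, and hence $d\ge Th\cdot\log_4(4/3)>Th/5$. ⋄

## 10 Conclusions

With unit-cost fetch-and-add, lock-step execution gives an EREW algorithm no asymptotic advantage over asynchronous binary forking, beyond the additive cost of starting the threads. With test-and-set alone, the overhead in span falls from $\log P$ to $O(\sqrt{\log P})$ for algorithms of at least logarithmic time, again with no asymptotic increase in work.

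Two questions remain open. The first is whether test-and-set suffices for constant overhead; we have no lower bound matching Theorem 2. The second is whether a general simulation with sublogarithmic overhead exists under the queued contention of [Lim19]. For our method the main obstacle is the same in both cases: many processors with incorrect tentative states may address a single cell, even though the true run never does.
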